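\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Qt{\Q[t^{\pm1}]}
\def\Al{\mathfrak{A}}
\def\bl{\mathfrak{b}}
\def\fS{\mathfrak{S}}
\def\BlMod{(\Al,\bl)}
\def\ba{\mathbf{a}}
\def\Aut{\mathrm{Aut}}
\def\sgn{\mathrm{sgn}}
\def\Sym{\mathrm{Sym}}
\DeclareMathOperator{\coker}{coker}

\title{Universality of the Kricker and Lescop invariants:\\ all Blanchfield modules in degree 2,\\ and a counterexample in the 3--sphere}
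\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For knots with a given Blanchfield module, the Kricker and Lescop invariants are universal in degree $n$, with respect to null Lagrangian-preserving surgeries, exactly when a map $\psi_n$ between two spaces of Jacobi diagrams is injective. We compute the dimensions of the kernel and of the cokernel of $\psi_2$ for every Blanchfield module. The kernel has dimension at most one and only depends on the factor $t+1+t^{-1}$. In particular, both invariants are universal in degree 2 for all knots in integral homology 3--spheres. We then show that this does not extend to all degrees: we give a knot in $S^3$ for which $\psi_n$ fails to be injective for every even $n\geq24$.
\end{abstract}

\tableofcontents

\section{Introduction}

A theory of finite type invariants is attached to a class of objects and to a move on them, and one of its main problems is to find an invariant that determines all the others. For knots in $S^3$ and crossing changes, the Kontsevich integral is such a universal invariant \cite{BN}. Garoufalidis and Rozansky \cite{GR} studied another move on knots, the null-move. Lescop \cite{Les2} extended it to null Lagrangian-preserving surgeries on \emph{$\Q$SK--pairs}, that is on null-homologous knots in rational homology 3--spheres. This paper deals with the latter theory. It comes with two series of invariants: the Kricker lift of the Kontsevich integral \cite{Kri,GK,M2} and the Lescop equivariant invariant \cite{Les1,Les2}. We write $Z=(Z_n)_{n\geq0}$ for either of them.

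The surgeries preserve the rational Blanchfield module $\BlMod$, so we fix it, and we denote its annihilator by $\delta$. Let $\G_n^b\BlMod$ be the degree $n$ part of the graded space generated by Borromean surgeries. Moussard \cite{M3} defined diagram spaces and maps
\[
\A_n\BlMod\xrightarrow{\ \varphi_n\ }\G_n^b\BlMod\xrightarrow{\ Z_n\ }\A_n(\delta),
\]
where $\varphi_n$ is surjective and the composition $\psi_n=Z_n\circ\varphi_n$ is an explicit sum over pairings. Say that $Z$ is \emph{universal in degree $n$} for $\BlMod$ if $Z_n$ is injective on $\G^b_n\BlMod$. Audoux and Moussard \cite[Theorem 1.1]{AM2} proved, by refining the Kricker invariant, that $\varphi_n$ is an isomorphism. Hence $Z$ is universal in degree $n$ if and only if $\psi_n$ is injective.

The injectivity of $\psi_n$ is Question 2 of \cite{M3}. It is shown there that it holds for the trivial module, and for a direct sum of at least $3n/2$ isomorphic modules. Audoux and Moussard \cite{AM1} settled the case $n=2$ for direct sums of isomorphic modules of $\Q$--dimension two. They found one exception, the sum of two isomorphic cyclic modules of order $t+1+t^{-1}$. To our knowledge, this is the only counterexample in the literature, and it is not the module of a knot in an integral homology sphere.

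Our first result treats degree 2 with no assumption on the module. Write $\Al\cong\bigoplus_{i\geq1}\Qt/(\delta_i)$, where $\delta_{i+1}$ divides $\delta_i$, $\delta_1=\delta$, and $\delta_i=1$ for large $i$. The degree of a Laurent polynomial is its number of nonzero complex roots, counted with multiplicity.

\begin{theorem}\label{thA}
Let $\BlMod$ be any Blanchfield module and let $m_i$ be the exponent of $t+1+t^{-1}$ in $\delta_i$. Set $\kappa=0$ if $m_2=m_3$ and $m_1\leq m_2+1$, and $\kappa=1$ otherwise. Then
\[
\dim\ker\psi_2=\kappa\qquad\text{and}\qquad
\dim\coker\psi_2=\kappa+\Big\lceil\tfrac12\deg(\delta_1/\delta_2)\Big\rceil .
\]
If $\kappa=1$, then $\psi_n$ is not injective for any even $n\geq2$.
\end{theorem}

The exception of \cite{AM1} is the case $(m_1,m_2,m_3)=(1,1,0)$. There are many others, for instance the cyclic modules of order $(t+1+t^{-1})^m$ with $m\geq2$. Theorem \ref{thA} agrees with the main theorem of \cite{AM1} except on one point: for the non cyclic module of dimension two, we find that $\psi_2$ is surjective. This is explained at the end of Section \ref{secminus}.

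If $\kappa=1$, then $(t^2+t+1)^2$ divides the Alexander polynomial. For a $\Q$SK--pair $(M,K)$, this polynomial has an integral normalization whose value at $1$ is $|H_1(M;\Z)|$. Gauss's lemma therefore gives the following.

\begin{corollary}\label{corZ}
The Kricker and Lescop invariants are universal in degree 2 for the Blanchfield module of any $\Q$SK--pair $(M,K)$ such that $9$ does not divide $|H_1(M;\Z)|$. This includes all knots in integral homology 3--spheres.
\end{corollary}

One may then hope that, for the modules of knots in integral homology spheres, $Z$ is universal in all degrees. Our second result shows that it is not.

\begin{theorem}\label{thB}
Consider the connected sum of five trefoils and of eight twist knots with Alexander polynomials $(pt-p+1)\big((p-1)t-p\big)$, for the primes $p\leq19$. For its Blanchfield module, $\psi_n$ is not injective for any even $n\geq24$.

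Moreover, every $\Q$SK--pair has a connected sum with a knot in $S^3$ for which $\psi_n$ is not injective for any large even $n$.
\end{theorem}

This follows from a criterion, Proposition \ref{prophigh}, which involves a root of unity of any order $d\geq3$ and of any multiplicity $N\geq d-1$. We do not obtain a classification in degrees $n\geq4$. In particular, we do not know whether there is a nontrivial module for which all the $\psi_n$ are injective, and the bound $24$ is not claimed to be optimal.

\section{Definitions and strategy}

\subsection{Definitions}

We follow the conventions of \cite{M3,AM1}, and we set $\bar f(t)=f(t^{-1})$.

\paragraph{Blanchfield modules.}
A \emph{Blanchfield module} $\BlMod$ consists of a finitely generated torsion $\Qt$--module $\Al$, on which $1-t$ is invertible, and of a non-degenerate form $\bl:\Al\times\Al\to\Q(t)/\Qt$ which is linear in the first variable and satisfies $\bl(v,u)=\overline{\bl(u,v)}$. Its group of automorphisms is denoted by $\Aut$, and its Alexander polynomial is $\Delta=\prod_i\delta_i$. For $\alpha\in\C^*$, let $m_i(\alpha)$ be the multiplicity of $\alpha$ as a root of $\delta_i$, and set
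\[
\ell(\alpha)=m_1(\alpha)-m_2(\alpha).
\]

\paragraph{Spaces of colored diagrams.}
An \emph{$\BlMod$--colored diagram} is a uni-trivalent graph with no isolated edge and with a cyclic order at each trivalent vertex. Its edges are oriented and labelled in $\Qt$. Each univalent vertex, or \emph{leg}, $v$ has a label $\gamma_v\in\Al$. Two distinct legs have a \emph{linking} $f_{vv'}=\overline{f_{v'v}}\in\frac1\delta\Qt$ which lifts $\bl(\gamma_v,\gamma_{v'})$. The \emph{degree} is the number of trivalent vertices. The space $\A_n\BlMod$ is spanned over $\Q$ by the diagrams of degree $n$, with the following relations.
\begin{itemize}
\item AS and IHX, the latter at edges labelled by $1$.
\item LE and OR: a diagram is linear in each edge label, and reversing an edge changes its label $P$ into $\bar P$.
\item Hol: at a trivalent vertex whose edges point outward, the three labels may be multiplied by $t$. If the vertex carries a loop, only the third edge is affected.
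\item LV: for each leg $v$, a diagram is linear in the family $\big(\gamma_v,(f_{vv'})_{v'}\big)$.
\item EV: a factor $P$ in the label of an edge pointing to a leg $v$ may be removed, provided $\gamma_v$ and all the $f_{vv'}$ are multiplied by $P$.
\item LD: if the edges at $v$ and $v'$ are labelled by $1$, adding $P\in\Qt$ to $f_{vv'}$ adds the diagram in which $v$ is joined to $v'$ by an edge labelled by $P$.
\item Aut: an automorphism may be applied to all the leg labels at once.
\end{itemize}
The space $\A_n(\delta)$ is spanned by the trivalent diagrams of degree $n$ with edges labelled in $\frac1\delta\Qt$, modulo AS, IHX, LE, OR and Hol. The case of Hol with a loop is called Hol$'$ in \cite{AM1}, where it is shown that in $\A_n\BlMod$ it follows from the other relations.

Let $v$ and $v'$ be legs whose edges point to them and are labelled by $P$ and $P'$. \emph{Pairing} $v$ and $v'$ means merging these edges into one edge, which runs from the side of $v$ to the side of $v'$ and is labelled by $P\overline{P'}f_{vv'}$. The map $\psi_n$ sends a diagram to the sum of all the ways of pairing all its legs.

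\subsection{Strategy}

\paragraph{Postponing the relations at the vertices.}
We first forget the trivalent vertices and only keep their half-edges. The diagram spaces become modules over a ring with one variable per half-edge. As in \cite{M3,AM1}, we filter by the number of legs. The injectivity of $\psi_n$ then becomes a question of invariant theory for $\Aut$. Away from the root $-1$, a theorem of Vust answers it. At $-1$ the group is a centralizer in a symplectic group. The analogue of Vust's theorem given in \cite{LX} then has a normality hypothesis, so we give a direct argument in Section \ref{secminus}.

\paragraph{Localizing.}
The relation Hol is a quotient by elements of the ring, and it need not preserve injectivity. In degree 2, we localize and find that injectivity is lost at one place only, where the three edges of a vertex have as eigenvalue the same primitive cube root of unity. There we compute the torsion of an explicit quotient of the ring of symmetric polynomials in three variables.

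\paragraph{Higher degrees.}
In Section \ref{sechigh}, we apply Hol to a whole tree with $d$ outgoing edges, whose eigenvalue is a $d$--th root of unity. This generalizes the relation found in \cite{AM1} for $d=3$, and gives an element of $\ker\psi_n$. To prove that it is nonzero, we build a linear form on $\A_n\BlMod$.

\section{Preliminary results}

From now on, we use complex coefficients. Set $\Lambda=\C[t^{\pm1}]$, $V=\Al\otimes\C$ and $M=\frac1\delta\Lambda/\Lambda$. The involution $f\mapsto\bar f$ is extended $\C$--linearly, and $\Aut$ remains the group of rational automorphisms. The generalized eigenspaces $V_\alpha$ and $V_\beta$ of $t$ are orthogonal unless $\alpha\beta=1$, and $V_1=0$.

\subsection{Modules of half-edges}

Let $S$ be a finite set of even cardinality. A \emph{configuration} on $S$ consists of disjoint oriented edges between elements of $S$, labelled in $\Lambda$, and of labels in $V$ and linkings for the remaining elements, called legs. Let $\cP(S)$ be the span of the configurations modulo LE, OR, LV, LD and Aut. Let $\cQ(S)$ be the direct sum, over the pairings of $S$, of the spaces $(\frac1\delta\Lambda)^{\otimes|S|/2}$, with one factor for each pair.

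Both are finitely generated modules over $R=\C[t_h^{\pm1},h\in S]$. The variable $t_h$ multiplies by $t$ the label of the edge leaving $h$ or, if $h$ is a leg, its label and the linkings $f_{hh'}$. The sum over pairings is an $R$--linear map $\psi:\cP(S)\to\cQ(S)$, which commutes with the permutations of $S$. Denote its kernel, image and cokernel by $\cK(S)$, $\cI(S)$ and $\cC(S)$. By LD, $\cI(S)$ is spanned by the images of the configurations without edges. Since $\bl$ takes all values in $M$, it contains every term having at most one label outside $\Lambda$.

We localize $R$--modules at points $\ba=(a_h)\in(\C^*)^S$. A pairing is \emph{compatible} with $\ba$ if $a_ha_{h'}=1$ for each of its pairs. Only the compatible pairings contribute to $\cQ(S)_\ba$.

The top order part of $\psi$ is the \emph{contraction}
\[
c_S:(V^{\otimes S})_{\Aut}\longrightarrow\bigoplus_{\text{pairings of }S}M^{\otimes|S|/2},
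\]
which is defined on coinvariants and applies $\bl$ to each pair.

\begin{lemma}\label{lemfilt}
The module $\cP(S)$ is the complexification of its rational analogue. The module $\cK(S)$ has a finite filtration whose quotients are subquotients of $\bigoplus_p\Lambda^{\otimes p}\otimes\ker c_{S\setminus p}$, where $p$ runs over the partial pairings of $S$. If $|S|=4$, then $\cC(S)=\coker c_S$.
\end{lemma}
\begin{proof}
The first step is the reduction to fixed linkings used in \cite[Section 3.2]{AM1}. Choose a rational, bilinear and hermitian lift $f^0$ of $\bl$ to $\frac1\delta\Lambda$. Send a configuration to the sum, over the partial pairings of its legs, of the terms in which paired legs are joined by edges labelled by $f_{hh'}-f^0(\gamma_h,\gamma_{h'})$ and the other legs contribute the tensor product of their labels. This respects LE, OR, LV and LD. Before the relation Aut is imposed, it is an isomorphism onto $\bigoplus_p\Lambda^{\otimes p}\otimes V^{\otimes(S\setminus p)}$, whose inverse equips a tensor with the linkings $f^0$. This proves the first claim.

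Filter $\cP(S)$ by the number of legs and $\cQ(S)$ by the number of labels outside $\Lambda$. The graded module of $\cP(S)$ is a quotient of $\bigoplus_p\Lambda^{\otimes p}\otimes(V^{\otimes(S\setminus p)})_\Aut$, on which $\psi$ induces $\bigoplus_p\mathrm{id}\otimes c_{S\setminus p}$. This gives the second claim. The third holds because $\cI(S)$ contains the terms with at most one label outside $\Lambda$.
\end{proof}

After using EV, a diagram of degree $n$ is a configuration on the set of half-edges at its trivalent vertices. Thus diagrams with complex labels and linkings make sense in $\A_n\BlMod\otimes\C$.

\subsection{Contraction away from the root $-1$}

An endomorphism $X$ of the $\Lambda$--module $V$ is \emph{skew} if $\bl(Xu,v)+\bl(u,Xv)=0$. It acts on tensors as a derivation, and $X\cdot u$ vanishes in $(V^{\otimes S})_\Aut$ for every tensor $u$. Indeed, we may assume that $X$ is rational. Then $(1+sX)(1-sX)^{-1}\in\Aut$ for all but finitely many $s\in\Q$, and we differentiate at $s=0$.

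\begin{theorem*}[Vust; see {\cite[Section 6]{KP}}]
Let $e$ be a nilpotent endomorphism of a finite dimensional complex vector space $U$. The endomorphisms of $U^{\otimes k}$ that commute with the centralizer of $e$ in $GL(U)$ are generated by the permutations of the factors and by $e\otimes1\otimes\dots\otimes1$.
\end{theorem*}

\begin{lemma}\label{lemvust}
If $\alpha\neq-1$, the contraction is injective on the coinvariants of $V_\alpha^{\otimes k}\otimes V_{\alpha^{-1}}^{\otimes l}$ under the skew endomorphisms of $V_\alpha\oplus V_{\alpha^{-1}}$.
\end{lemma}
\begin{proof}
The residue of $\bl$ at $\alpha$ identifies $V_{\alpha^{-1}}$ with the dual of $V_\alpha$. The skew endomorphisms then form the Lie algebra of the centralizer of $t-\alpha$ in $GL(V_\alpha)$, which is a connected group. If $k\neq l$, the scalars kill the coinvariants. If $k=l$, Vust's theorem says that the invariant linear forms are spanned by the products $\prod_i\mathrm{Res}_\alpha\bl(t^{n_i}u_i,v_{\sigma(i)})$, with $\sigma\in\fS_k$. These factor through the contraction.
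\end{proof}

We need a local form for the linkings. Fix $\alpha\neq-1$, set $z=\log(t/\alpha)$ and write $m_l=m_l(\alpha)$. In dual systems of generators of $V_\alpha$ and $V_{\alpha^{-1}}$, the form $\bl$ is diagonal with entries $z^{-m_l}$. Consider the matrix of linkings from legs labelled in $V_\alpha$ to legs labelled in $V_{\alpha^{-1}}$. After completion at $\alpha$ and multiplication by $z^{m_1}$, it is an arbitrary matrix of the form
\begin{equation}\label{eqF}
F_{ij}(z)=\sum_{l\geq1}p_{il}(z)\,q_{lj}(z)\,z^{m_1-m_l}.
\end{equation}
The sum is finite, and the indices with $m_l=0$ account for the choice of the lifts. Note that the $2\times2$ minors of $F$ are divisible by $z^{\ell(\alpha)}$.

\begin{lemma}\label{lemC4}
Let $|S|=4$. The module $\cC(S)$ is supported on the permutations of the points $(\alpha,\alpha,\alpha^{-1},\alpha^{-1})$, where $\delta(\alpha)=0$. If $\alpha\neq-1$, it has dimension $\ell(\alpha)$ at this point, and the two transpositions fixing the point act on it by $-1$.
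\end{lemma}
\begin{proof}
The contraction is onto at a point with at most one compatible pairing, whence the support. At $(\alpha,\alpha,\alpha^{-1},\alpha^{-1})$, with $\alpha\neq-1$, multiplication by $(z_1z_2)^{m_1}$ identifies the completion of $\cQ(S)$ with the pairs $(G,G')$ of power series in $z_1,z_2$. The submodule $\cI(S)$ is generated by the pairs $\big(F_{11}(z_1)F_{22}(z_2),F_{12}(z_1)F_{21}(z_2)\big)$. It is thus killed by the map
\[
(G,G')\longmapsto(G-G')(z,z)\in\C[z]/(z^{\ell(\alpha)}).
\]
It contains $(1,1)$, $(z_1,z_2)$ and $(z_2^{\ell(\alpha)},0)$, which generate the kernel of this map. Both transpositions change the sign of the map.
\end{proof}

\subsection{Raising the degree}

\begin{lemma}\label{lemraise}
If $\psi_n$ is not injective, then neither is $\psi_{n+2}$.
\end{lemma}
\begin{proof}
Let $\vartheta$ be the theta graph with labels $1$. Disjoint union with $\vartheta$ commutes with $\psi$, so it suffices to show that it is injective. Evaluating labels at $t=1$ maps $\A_2(\delta)$ to the line spanned by the unlabelled theta graph. This gives a linear form $w$ with $w(\vartheta)=1$. Set $\partial D=\sum w(\psi_2D')\,D''$, where the sum is over the splittings $D=D'\sqcup D''$ with $D'$ of degree $2$, and the linkings between $D'$ and $D''$ are forgotten. This respects the relations. For LD, note that a splitting which separates the two legs does not see their linking, and does not occur once they are joined.

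We have $\partial^k(\vartheta x)=k\,\partial^{k-1}x+\vartheta\,\partial^kx$. If $x\neq0$, take the smallest $k$ such that $\partial^kx=0$. Then $\partial^k(\vartheta x)\neq0$.
\end{proof}

\section{Case when the legs are colored at the root $-1$}\label{secminus}

For an $\fS_4$--module $E$, let $\cH(E)$ be its quotient by the AS and IHX relations of an H--shaped graph. For a fourth tensor power, it is spanned by multilinear symbols $H(u_1,u_2|u_3,u_4)$, which are antisymmetric in each pair, symmetric under the exchange of the pairs, and satisfy
\[
H(u_1,u_2|u_3,u_4)=H(u_1,u_3|u_2,u_4)-H(u_1,u_4|u_2,u_3).
\]
The functor $\cH$ is exact: $\cH(E)$ is the multiplicity space of the two-dimensional irreducible representation of $\fS_4$. The goal of this section is the following.

\begin{proposition}\label{propminus}
\begin{enumerate}
\item The contraction is injective on $(V_{-1}^{\otimes2})_\Aut$.
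\item Let $c$ be the contraction on $(V_{-1}^{\otimes4})_\Aut$, with values in the part of its target supported at $(-1,-1,-1,-1)$. Then $\cH(\ker c)=0$ and $\dim\cH(\coker c)=\lceil\ell(-1)/2\rceil$.
\end{enumerate}
\end{proposition}

We may assume that $V=V_{-1}\neq0$. Set $z=(1+t)/(1-t)$, so that $\bar z=-z$. Over $\Q$, the module is an orthogonal sum of \emph{blocks} $B_1,B_2,\dots$, of lengths $n_1\geq n_2\geq\dots$, of two kinds \cite{M1}.
\begin{itemize}
\item A block of even length $n$ has one generator $e$ of order $z^n$. After a complex rescaling, $\bl(e,e)=z^{-n}$.
\item A block of odd length $n$ is free over $\Q[z]/(z^n)$ on $e,e'$, with $\bl(e,e')=z^{-n}$ and $\bl(e,e)=\bl(e',e')=0$.
\end{itemize}
Indeed, if $n$ is the maximal length, the form $z^n\bl$ modulo $z$ is symmetric for $n$ even and alternating for $n$ odd. One splits off a summand of rank one or two and normalizes it by Hensel's lemma.

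Set $M_i=z^{-n_i}\C[z]/\C[z]$, with $n_2=0$ if there is only one block, and $\nu=n_1-n_2$. If $n_1$ is even, then $\ell(-1)=\nu$. If $n_1$ is odd, then $\ell(-1)=0$.

\subsection{Reduction to one block}

Set $B=B_1/z^\nu B_1$ and $W=M_1/M_2$. Let $c'$ be the contraction from the coinvariants of $B^{\otimes4}$, under the automorphisms of $B_1$, to the sum of three copies of $W\otimes W$.

\begin{lemma}\label{lemblock}
The first point of Proposition \ref{propminus} holds. As $\fS_4$--modules, $\ker c$ is a quotient of $\ker c'$, and $\coker c\cong\coker c'$.
\end{lemma}
\begin{proof}
We consider products of vectors, each of which lies in a block. Changing the sign of a block kills such a product unless every block occurs an even number of times.

The form $\bl$ identifies the coinvariants of $B_i\otimes B_i$ with $M_i$. To see this, note that multiplication by $z$ is skew. For an odd block, use also the automorphisms $(e,e')\mapsto(2e,e'/2)$ and $(e,e')\mapsto(e',-e)$.

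We next describe an exchange move. Suppose that $u_1\in B_i$ is killed by $z^{n_j}$, where $j\neq i$, and that no factor of the tensor lies in $B_j$. Choose a module map $\pi:B_j\to B_i$ and $\tilde u\in B_j$ with $\pi\tilde u=u_1$. The skew endomorphism $\pi-\pi^*$ gives, in the coinvariants,
\begin{equation}\label{eqexch}
u_1\otimes u_2\otimes\cdots=\sum_{h\geq2,\ u_h\in B_i}\tilde u\otimes u_2\otimes\dots\otimes\pi^*u_h\otimes\cdots,
\end{equation}
and $\bl(\tilde u,\pi^*u_h)=\bl(u_1,u_h)$. For two factors, this moves everything into $B_1\otimes B_1$, which proves the first point.

Call a product of four vectors \emph{split} if one pair of factors lies in $B_i$ and the other in $B_j$, with $i\neq j$. Its class only depends on the two pairs, on $(i,j)$, and on the values $f\in M_i$, $g\in M_j$ of $\bl$ on the pairs. By \eqref{eqexch}, we may replace $i$ by any $k\neq j$ such that $f\in M_k$, and similarly for $j$. So we may assume $\{i,j\}=\{1,2\}$.

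If $f,g\in M_2$, we claim that the two choices give the same class. Take $u_1,\dots,u_4\in B_2$. Let $s_{hk}$ be the split class with the same values of $\bl$ as these vectors on $\{h,k\}$ and on its complement, and with the pair $\{h,k\}$ in $B_1$. Applying \eqref{eqexch} at the position $h$ shows that $\sum_{k\neq h}s_{hk}$ does not depend on $h$. Adding the sums for $h=1,2$ and subtracting those for $h=3,4$, we get $s_{12}=s_{34}$, as claimed.

Hence $c$ maps the span of the split classes isomorphically onto the sum of three copies of $M_1\otimes M_2+M_2\otimes M_1$. By \eqref{eqexch}, this span contains the classes of $B_i^{\otimes4}$ for $i\geq2$. It also contains the products in $B_1^{\otimes4}$ having a factor in $z^\nu B_1$. The quotient by this span is therefore a quotient of the source of $c'$, and the lemma follows.
\end{proof}

\subsection{Computation on one block}

Let $\Theta$ be the quotient of $W\otimes W$, with generators $\theta(f,g)$, by the relations $\theta(f,g)=\theta(g,f)=\theta(\bar f,\bar g)$. Applying $\cH$ to the target of $c'$ gives $\Theta$. Indeed, two of the three pairings close the H--graph into a theta graph, and IHX turns the third into a difference of two theta graphs. With $f_{hk}=\bl(u_h,u_k)$, the map $\cH(c')$ is
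\begin{equation}\label{eqH}
H(u_1,u_2|u_3,u_4)\longmapsto\theta(f_{13},f_{24})-\theta(f_{14},f_{23})+\theta(f_{12}-f_{21},f_{34}).
\end{equation}
The right-hand side satisfies AS and IHX, so there is no further relation in $\Theta$. Write $\theta(p,q)$ for $\theta(z^{p-n_1},z^{q-n_1})$. A basis of $\Theta$ is given by the $\theta(p,q)$ with $0\leq q\leq p<\nu$ and $p+q$ even. We call \emph{weight} the total exponent of $z$ in a symbol $H$, and the integer $p+q$ in $\theta(p,q)$.

\begin{lemma}\label{lemeven}
If $n_1$ is even, $\cH(c')$ is injective and its cokernel has dimension $\lceil\nu/2\rceil$.
\end{lemma}
\begin{proof}
We first ignore the truncation at $\nu$. Let $\tilde\Theta$ have the basis $\theta(p,q)$ with no upper bound on $p$. The symbols $H(z^ie,z^je|z^ke,z^le)$ span $\cH(\C[z_1,\dots,z_4])$. This module is free over the symmetric polynomials, with generators of weights $2$ and $4$, since these are the degrees in which the two-dimensional representation occurs in the coinvariant algebra of $\fS_4$. Let $E$ be its quotient by $\sum z_h$ and $\sum z_h^3$, that is by the action of the skew endomorphisms $z$ and $z^3$. Its Hilbert series is
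\[
\frac{x^2+x^4}{(1-x^2)(1-x^4)}=\frac{x^2}{(1-x^2)^2}.
\]
So, in even weight $w$, we have $\dim E_w=w/2$ and $\dim\tilde\Theta_w=w/2+1$. Both vanish in odd weight.

For $i+j=w-1$, formula \eqref{eqH} gives
\[
H(z^ie,z^je|ze,e)\longmapsto\theta(i,j+1)-\theta(i+1,j)+2(-1)^j\theta(w-1,1).
\]
For $j=0$, this is $3\theta(w-1,1)-\theta(w,0)$. Let $E^{\geq s}$ and $\tilde\Theta^{\geq s}$ be spanned by the symbols with some exponent at least $s$. A descending induction on $i$ shows that, for $0\leq s\leq w$,
\begin{equation}\label{eqtrunc}
\tilde\Theta_w^{\geq s}=\big(\text{image of }E_w^{\geq s}\big)+\C\,\theta(w,0).
\end{equation}
Taking $s=0$ and comparing dimensions, we see that $E_w$ embeds in $\tilde\Theta_w$ as a hyperplane which does not contain $\theta(w,0)$. By \eqref{eqtrunc} with $s=\nu$, the map $E_w/E_w^{\geq\nu}\to\tilde\Theta_w/\tilde\Theta_w^{\geq\nu}=\Theta_w$ is bijective for $w\geq\nu$. For even $w<\nu$, it is injective with a cokernel of dimension one. Since $E/E^{\geq\nu}$ maps onto the source of $\cH(c')$, the lemma follows.
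\end{proof}

\begin{lemma}\label{lemodd}
If $n_1$ is odd, $\cH(c')$ is bijective.
\end{lemma}
\begin{proof}
Set $e_i=z^ie$, $e'_j=(-z)^je'$ and $K(i,j;k,l)=H(e_i,e'_j|e_k,e'_l)$. By IHX and the automorphism $(e,e')\mapsto(2e,e'/2)$, these symbols span the source. We regard $K(i,j;k,l)$ as the monomial $x_1^iy_1^jx_2^ky_2^l$, up to the simultaneous exchange of the indices $1$ and $2$.

The skew endomorphisms $(e,e')\mapsto(z^se,-(-z)^se')$ identify the power sums in $x$ with those in $y$, hence all symmetric polynomials. So the source is spanned by the elements $P(x)$ and $P(x)(x_1-x_2)(y_1-y_2)$, with $P$ symmetric. These are invariant under the exchange of $x$ and $y$. In weight $w$, the automorphism $(e,e')\mapsto(e',-e)$ acts as $(-1)^w$ times this exchange. Thus the odd weights vanish.

Let $\Sigma$ be the span of the $K(p,0;q,0)$. In even weight, the source is spanned by $\Sigma$ and by the $K(p,1;q,0)$ and $K(p,0;q,1)$ with $q$ even. The relation $y_1+y_2=x_1+x_2$ gives
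\[
K(p,1;q,0)+K(p,0;q,1)\in\Sigma.
\]
Applying the skew endomorphism $(e,e')\mapsto(0,z^qe)$ to $H(e_p,e'_0|e'_0,e'_1)$, and using IHX, gives
\[
2K(p,0;q,1)-K(p,1;q,0)+K(p,0;q+1,0)=0.
\]
So the source is spanned by the $K(p,0;q,0)$ with $q\leq p<\nu$ and $p+q$ even. By \eqref{eqH}, such an element is sent to $3\theta(p,q)$ if $p$ is even, and to $-\theta(p,q)$ if $p$ is odd.
\end{proof}

Proposition \ref{propminus} follows from Lemmas \ref{lemblock}, \ref{lemeven} and \ref{lemodd}.

The non cyclic module of dimension two is a single block of length $1$. For this module, the proof of \cite[Proposition 5.3]{AM1} discards the diagram $H(e,e'|e,e')$ by rescaling $e$ and $e'$. But this diagram is fixed by the rescaling, and its image $3\theta(0,0)$ is nonzero. This accounts for the discrepancy mentioned in the introduction.

\section{Case when the degree is two}

\subsection{An exact sequence}

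Number the half-edges of the two vertices $1,2,3$ and $4,5,6$. We write $\cP_6,\cQ_6,\dots$ for the modules attached to $\{1,\dots,6\}$, and $\cP_4,\cQ_4,\dots$ for those attached to $\{1,2,4,5\}$. A bar over a module denotes its quotient by the relations Hol, namely $t_1t_2t_3=t_4t_5t_6=1$.

Let $\Gamma=(\fS_3\times\fS_3)\rtimes\fS_2$. Let $\epsilon$ be its character which is the signature on each $\fS_3$ and is trivial on $(14)(25)(36)$. The superscripts $\epsilon$ and $\sgn$ denote isotypic components. The stabilizer of $\{3,6\}$ in $\Gamma$ is a dihedral subgroup of $\fS_4$, on which $\epsilon$ is the signature. For an $\fS_4$--module $E$, the $\epsilon$--part of $E$ under this subgroup is $E^\sgn\oplus\cH(E)$.

Let $\eta_0$ be the map which adds the edge $\{3,6\}$ with label $1$, and let $\eta$ be $\eta_0$ followed by the projection on the $\epsilon$--part. Modulo AS, an IHX relation is the antisymmetrization of an H--graph in its four ends. Hence
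\[
\A_2\BlMod\otimes\C=\overline{\cP}_6^{\,\epsilon}/\eta(\cP_4^\sgn)
\qquad\text{and}\qquad
\A_2(\delta)\otimes\C=\overline{\cQ}_6^{\,\epsilon}/\eta(\cQ_4^\sgn).
\]
We localize at points $\ba=(a_1,a_2,a_3|a_4,a_5,a_6)$ with $a_1a_2a_3=a_4a_5a_6=1$, and we set $\ba'=(a_1,a_2,a_4,a_5)$. Let $\omega$ be a primitive cube root of unity.

\begin{lemma}\label{lempoints}
If $\ba$ has a compatible pairing, then, up to the action of $\Gamma$, one of the following holds.
\begin{enumerate}
\item At most two coordinates differ from $1$. Then $\cI_6=\cQ_6$ at $\ba$.
\item Every compatible pairing contains $\{3,6\}$. Then the map $\overline\cI_6\to\overline\cQ_6$ at $\ba$ is isomorphic to the inclusion $\cI_4\subset\cQ_4$ at $\ba'$. If $a_3=1$, the isomorphism is given by $\eta_0$.
\item $\ba=\ba_\omega:=(\omega,\omega,\omega|\omega^{-1},\omega^{-1},\omega^{-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
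The number of coordinates equal to $1$ is even, and it is $0$, $1$ or $3$ at each vertex. If it is at least $4$, we are in the first case. If it is $2$, we are in the second. If it is $0$, no compatible pairing has a loop, since the third coordinate at the vertex of a loop is $1$. Then either some value occurs only once among $a_1,a_2,a_3$, which is the second case, or $a_1=a_2=a_3$, which is the third.

In the first case, at most one label can have a pole at $\ba$. In the second case, $\cQ_6$ and $\cI_6$ coincide at $\ba$ with $\cQ_4\otimes\frac1\delta\Lambda$ and $\cI_4\otimes\frac1\delta\Lambda$. The last factor is free of rank one, and it is generated by $1$ near $t=1$. The relation $t_1t_2t_3=1$ eliminates its variable. The other relation follows, since $t_1\cdots t_6$ acts trivially on $\cQ_6$.
\end{proof}

Set $\cN=\ker(\overline\cP_6\to\overline\cQ_6)$.

\begin{lemma}\label{lemseq}
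There are isomorphisms $\ker\psi_2\otimes\C\cong\cN^\epsilon/\eta(\cK_4^\sgn)$ and $\coker\psi_2\otimes\C\cong\overline\cC_6^{\,\epsilon}/\eta(\cC_4^\sgn)$. Moreover, $\eta$ is injective on $\cC_4^\sgn$.
\end{lemma}
\begin{proof}
First, $\eta$ is injective on $\cQ_4^\sgn$. An element $y$ of this space is determined by its component $y_0$ on the pairing $\{1,2\},\{4,5\}$. The component of $\eta(y)$ on the pairing $\{1,2\},\{4,5\},\{3,6\}$ only comes from the stabilizer of $\{3,6\}$. So it is a nonzero multiple of $y_0\otimes1$, where $1$ lies in $\frac1\delta\Lambda/(t-1)\frac1\delta\Lambda$ and is nonzero since $\delta(1)\neq0$. The snake lemma now gives an exact sequence
\[
\cK_4^\sgn\to\cN^\epsilon\to\ker\psi_2\otimes\C\to\cC_4^\sgn\xrightarrow{\ \eta\ }\overline\cC_6^{\,\epsilon}\to\coker\psi_2\otimes\C\to0.
\]

Let $y\in\cC_4^\sgn$ be nonzero. By Lemma \ref{lemC4}, it is nonzero at some point $\ba'=(\alpha,\alpha^{-1},\alpha,\alpha^{-1})$. On the support of $\eta_0(y)$, the coordinates $a_1,a_2,a_4,a_5$ differ from $1$. Therefore, at $\ba=(\alpha,\alpha^{-1},1|\alpha,\alpha^{-1},1)$, only the stabilizer of $\{3,6\}$ contributes to $\eta(y)$, which is thus a nonzero multiple of $\eta_0(y)$. This is nonzero by Lemma \ref{lempoints}.
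\end{proof}

\subsection{The cube roots of unity}

We now study the point $\ba_\omega$, whose stabilizer is $\fS_3\times\fS_3$. Write $m_i=m_i(\omega)$, $\ell=m_1-m_2$ and $\ell'=m_2-m_3$. Set $z_k=\log(t_k/\omega)$ for $k=1,2,3$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in the $z_k$, and let $\Sym$ denote symmetrization.

At $\ba_\omega$, the compatible pairings are the six bijections between the two vertices. Take their alternating sum and multiply by $(z_1z_2z_3)^{m_1}$. This identifies the completed $\epsilon$--part of $\cQ_6$ with $\C[[\sigma_1,\sigma_2,\sigma_3]]$. The $\epsilon$--part of $\cI_6$ becomes the completion of the homogeneous ideal
\[
J=\Big\langle\Sym\det\big(F_{ij}(z_i)\big)_{1\leq i,j\leq3}\Big\rangle\subset\C[\sigma_1,\sigma_2,\sigma_3],
\]
where $F$ runs over the matrices \eqref{eqF} with polynomial entries. The relations Hol reduce to $\sigma_1=0$. Set $\cB=\C[\sigma_1,\sigma_2,\sigma_3]/J$. Since $\sigma_1$ is not a zero divisor in the polynomial ring, the kernel and cokernel of $\overline\cI_6^{\,\epsilon}\to\overline\cQ_6^{\,\epsilon}$ at $\ba_\omega$ are the completions of those of $\sigma_1:\cB\to\cB$.

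\begin{proposition}\label{propomega}
On $\cB$, multiplication by $\sigma_1$ has a kernel of dimension $\kappa$ and a cokernel of dimension $\ell+\kappa$.
\end{proposition}
\begin{proof}
Note that $\kappa=0$ exactly when $(\ell,\ell')$ is $(0,0)$ or $(1,0)$. Take for $F$ the matrices
\[
\begin{pmatrix}1&z&z^2\\z&z^2&z^3\\z^2&z^3&z^4\end{pmatrix},\qquad
\begin{pmatrix}1&z&0\\z&z^2&0\\0&0&z^\ell\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\0&z^\ell&0\\0&0&z^{\ell+\ell'}\end{pmatrix},
\]
and multiply their rows by arbitrary polynomials. We find that, for every polynomial $h$, the ideal $J$ contains
\begin{equation}\label{eqJ}
\mathrm{disc}=\prod_{i<j}(z_i-z_j)^2,\qquad\Sym\big((z_1-z_2)^2z_3^\ell\,h\big),\qquad\Sym\big(z_2^\ell z_3^{\ell+\ell'}h\big).
\end{equation}

Conversely, expand a determinant by choosing one index $l_i$ of \eqref{eqF} in each row $i$. If the three indices are equal, the symmetrized term is a sum of products of two alternating polynomials, so it is a multiple of $\mathrm{disc}$. If only $l_1=l_2$, symmetrizing in $z_1,z_2$ produces a factor $(z_1-z_2)^2$. As one index is then at least $2$, the term has order at least $\ell+2$. If the three indices are distinct, the term has order at least $2\ell+\ell'$.

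The substitution $(z_1,z_2,z_3)=(s,s,-2s)$ identifies $\C[\sigma_1,\sigma_2,\sigma_3]/(\sigma_1,\mathrm{disc})$ with $\C[s^2,s^3]$. With $h=z_3^k$, the second element of \eqref{eqJ} becomes a nonzero multiple of $s^{\ell+2+k}$. So the image of $J$ contains all $s^j$ with $j\geq\ell+2$, and it contains nothing of degree less than $\min(\ell+2,2\ell+\ell')$.

If $\ell+\ell'\geq2$, it follows that $\cB/\sigma_1\cB$ has the basis $1,s^2,s^3,\dots,s^{\ell+1}$, of cardinality $\ell+1$. If $(\ell,\ell')=(0,1)$, it has dimension $1$. If $(\ell,\ell')=(1,0)$, then $\sigma_2\in J$ and it has dimension $1$. If $(\ell,\ell')=(0,0)$, then $1\in J$. In all cases $\dim\cB/\sigma_1\cB=\ell+\kappa$.

Thus $\cB$ is a finitely generated graded $\C[\sigma_1]$--module. The difference between the dimensions of the cokernel and of the kernel of $\sigma_1$ is its rank, which is $\dim\cB/(\sigma_1-1)\cB$. It remains to see that this equals $\ell$.

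By the third family in \eqref{eqJ}, a zero of $J$ has at most one nonzero coordinate. So $\cB/(\sigma_1-1)\cB$ is supported on the orbit of $(0,0,1)$. Near this orbit, symmetric functions on the plane $\sigma_1=1$ are symmetric functions of $(z_1,z_2)$ near $0$. Locally, the second and third families of \eqref{eqJ} generate the kernel of the restriction to $z_1=z_2=z$ modulo $z^\ell$. This restriction kills all of $J$, since two rows of each determinant are then evaluated at $z$, and the $2\times2$ minors of $F(z)$ are divisible by $z^\ell$. Hence the quotient is $\C[z]/(z^\ell)$.
\end{proof}

\subsection{On the map $\psi_2$}

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{lemvust} and the first point of Proposition \ref{propminus}, the contraction is injective on $\big(\bigotimes_hV_{a_h}\big)_\Aut$ when fewer than four of the $a_h$ equal $-1$. Here, if their number is odd, the coinvariants vanish, as one sees by changing the sign of $V_{-1}$. By Lemma \ref{lemfilt}, $\cK_4$ and $\cK_6$ are therefore supported at points with at least four coordinates equal to $-1$. By the same lemma and Proposition \ref{propminus}, $\cH(\cK_4)=0$.

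\emph{The kernel.} The only points with four coordinates $-1$ that satisfy Hol form the orbit of $\ba_-=(-1,-1,1|-1,-1,1)$. Away from this orbit, $\overline\cP_6=\overline\cI_6$. By Lemma \ref{lempoints}, $\cN$ is supported on the orbits of $\ba_-$ and $\ba_\omega$.

At $\ba_-$, the half-edges $3$ and $6$ cannot be legs, since $V_1=0$, nor be joined to the other half-edges. So they are joined together, and Hol reduces the label of this edge to $1$. Hence $\eta_0:\cP_4\to\overline\cP_6$ is onto at $\ba_-$, and Lemma \ref{lempoints} gives $\cN=\eta_0(\cK_4)$ at this point. As $\cH(\cK_4)=0$, the part of $\cN^\epsilon$ over the orbit of $\ba_-$ is exactly $\eta(\cK_4^\sgn)$. By Lemma \ref{lemseq}, $\ker\psi_2\otimes\C$ is the part of $\cN^\epsilon$ over the orbit of $\ba_\omega$. It has dimension $\kappa$ by Proposition \ref{propomega}.

\emph{The cokernel.} By Lemmas \ref{lemC4} and \ref{lempoints}, $\overline\cC_6$ is supported on the following orbits, in which $\alpha$ is a root of $\delta$ considered up to inversion. The part of $\overline\cC_6^{\,\epsilon}$ over an orbit is the $\epsilon$--part at one of its points under the stabilizer.
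\begin{itemize}
\item The orbit of $(\alpha,\alpha^{-1},1|\alpha,\alpha^{-1},1)$, with $\alpha\neq-1$. It contributes $\ell(\alpha)$, which is also the dimension of the part of $\cC_4^\sgn$ attached to $\alpha$.
\item The orbit of $\ba_-$. It contributes the part of $\cC_4^\sgn\oplus\cH(\cC_4)$ attached to $-1$. The second summand has dimension $\lceil\ell(-1)/2\rceil$ by Proposition \ref{propminus}.
\item The orbit of $(\alpha,\alpha,\alpha^{-2}|\alpha^{-1},\alpha^{-1},\alpha^2)$, with $\alpha\neq-1,\omega^{\pm1}$. It contributes $\ell(\alpha)$.
\item The orbit of $\ba_\omega$. It contributes $\ell(\omega)+\kappa$.
\end{itemize}
Subtracting $\dim\cC_4^\sgn$, as Lemma \ref{lemseq} prescribes, we get
\[
\dim\coker\psi_2=\kappa+\lceil\ell(-1)/2\rceil+\tfrac12\sum_{\alpha\neq-1}\ell(\alpha)
=\kappa+\big\lceil\tfrac12\deg(\delta_1/\delta_2)\big\rceil.
\]
The last assertion of the theorem follows from Lemma \ref{lemraise}.
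\end{proof}

\section{Case when the degree is large}\label{sechigh}

\begin{proposition}\label{prophigh}
Let $d\geq3$, $N\geq d-1$ and $r$ be integers such that $2r\geq2N+4-d$. Assume that:
\begin{enumerate}
\item a primitive $d$--th root of unity $\zeta$ is a simple root of $\delta$ and a root of multiplicity $N$ of $\Delta$;
\item $\Delta$ has simple roots $\alpha_1,\dots,\alpha_{2r}$ which are multiplicatively independent modulo the subgroup of $\C^*$ generated by the roots of $\Delta$ other than the $\alpha_k^{\pm1}$.
\end{enumerate}
Then $\psi_n$ is not injective for any even $n\geq4r+2N-2$.
\end{proposition}

By Lemma \ref{lemraise}, we may take $n=4r+2N-2$. Set $g=\zeta/(t-\zeta)$. Choose bases $(e_k)$ of $V_\zeta$ and $(e'_k)$ of $V_{\zeta^{-1}}$, for $1\leq k\leq N$, such that $\bl(e_k,e'_l)$ is $g$ if $k=l$ and $0$ otherwise. Choose also a basis vector in each line $V_{\alpha_k^{\pm1}}$. On all these spaces, $t$ acts by a scalar.

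\subsection{Cyclic words}

We use letters $x_i,y_i$, for $0\leq i\leq N$, and $a_k,b_k$, for $1\leq k\leq2r$. Their \emph{values} are
\[
|x_i|=|y_i|^{-1}=\zeta,\qquad|a_k|=|a_{r+k}|^{-1}=\alpha_k,\qquad|b_k|=|b_{r+k}|^{-1}=\alpha_{r+k}\qquad(k\leq r).
\]
The value of a word is the product of the values of its letters. Consider the cyclic words
\[
A=a_1u_1a_2u_2\cdots u_{2r-1}a_{2r},\qquad B=b_1y_0b_2y_1\cdots b_dy_{d-1}b_{d+1}b_{d+2}\cdots b_{2r},
\]
where $(u_1,\dots,u_{N+1})=(x_0,\dots,x_N)$, $(u_{N+3},\dots,u_{2N+3-d})=(y_d,\dots,y_N)$, and the other $u_k$ are empty. Both words have value $1$, since $\zeta^d=1$.

For $0\leq i\leq N$, let $T_i$ be obtained from $A$ by replacing $x_i$ with the word $b_2y_1\cdots b_{2r}b_1$, that is with $B$ opened at $y_0$. It has $n+2$ letters. A \emph{chord} of a cyclic word is a decomposition into two arcs of length at least $2$. It is \emph{polar} if the values of these arcs, which are inverse to each other, are roots of $\delta$. The chord of $T_i$ which separates the letters of $A$ from those of $B$ is called the \emph{seam}. Its values are $\zeta^{\pm1}$.

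\begin{lemma}\label{lemchord}
The seam is the only polar chord of $T_i$.
\end{lemma}
\begin{proof}
The value of an arc is a power of $\zeta$ times a monomial in the $\alpha_k$. If it is a root of $\delta$, the second assumption forces either this monomial to be trivial, or the value to be some $\alpha_k^{\pm1}$. An arc containing $j$ of the letters $a_k$ involves $\min(j,2r-j)$ of the variables $\alpha_1,\dots,\alpha_r$, and the same holds for the $b_k$.

It follows that a polar chord of $A$ would have an arc with at most one letter $a_k$. Having length at least $2$, this arc contains exactly one such letter, together with one or two letters $x$, or with one or two letters $y$. Its value is $|a_k|\zeta^j$ with $j\in\{\pm1,\pm2\}$, which is not a root since $d\geq3$. So $A$ has no polar chord, and neither has $B$, for the same reason.

Similarly, a polar chord of $T_i$ has an arc with no letter $b_k$, or an arc with no letter $a_k$. Say that the first case holds. The inserted word begins and ends with letters $b_k$ and has no two consecutive letters $y$. So the arc is contained in $A$ minus $x_i$. As $A$ has no polar chord, the arc is the whole of $A$ minus $x_i$. The second case is symmetric.
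\end{proof}

\subsection{A linear form on $\A_n\BlMod$}

We use a signed sum over planar structures, as in the $\mathfrak{gl}$ weight systems of \cite{BN}. A \emph{state} of a diagram $D$ of degree $n$ consists of:
\begin{itemize}
\item a partial pairing of the legs which turns $D$ into a tree, whose edges are labelled as in the definition of $\psi_n$;
\item a planar structure on this tree, with the sign $(-1)^k$, where $k$ is the number of vertices at which it reverses the given cyclic order;
\item an index $i$ and a bijection from the leaves to the letters of $T_i$ which preserves the cyclic order.
\end{itemize}
For a letter $u$, let $\gamma_u$ be the component in $V_{|u|}$ of the label of the corresponding leaf, written in the chosen basis. Set
\[
\lambda=(-1)^i\det(\gamma_{x_0},\dots,\widehat{\gamma_{x_i}},\dots,\gamma_{x_N})\,\det(\gamma_{y_1},\dots,\gamma_{y_N})\prod_{k=1}^{2r}\gamma_{a_k}\gamma_{b_k}.
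\]

Now perturb two of the values, multiplying $|a_1|$ by $\exp(-z)$ and $|b_1|$ by $\exp(z)$. For an oriented edge $\varepsilon$ with label $f_\varepsilon$, let $h_\varepsilon(z)$ be the product of the perturbed values of the letters lying ahead of $\varepsilon$. Set
\[
G(z)=\prod_\varepsilon f_\varepsilon\big(h_\varepsilon(z)\big).
\]
The edges at the leaves have polynomial labels, and the other edges define chords. By Lemma \ref{lemchord}, $G$ has at most a simple pole at $z=0$. A pole can only occur if the seam is an edge created by the pairing. Oriented from $A$ to $B$, such an edge has $h_\varepsilon=\zeta\exp(z)$.

Define $\Phi(D)$ as the sum, over the states, of the sign times $\lambda$ times the constant term of the Laurent expansion of $G$ at $z=0$.

\begin{lemma}\label{lemPhi}
The map $\Phi$ induces a linear form on $\A_n\BlMod\otimes\C$.
\end{lemma}
\begin{proof}
The relations AS and LE are clear. The relations OR and Hol hold because the product of all the perturbed values is $1$. The relation LV holds because, in a state, a leg contributes either through its label or through one of its linkings. In LD, the difference between the two linkings is exactly accounted for by the states of the diagram in which the legs are joined.

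For IHX, each cyclic order of the four branches is realized by two of the three diagrams, with opposite signs and with the same $\lambda$ and $G$. The relation Aut holds because an automorphism acts on $V_\alpha$ and $V_{\alpha^{-1}}$ with inverse determinants, so that it preserves $\lambda$.

It remains to check EV, for a leg $v$ and a factor $P$. It holds state by state, unless $v$ is a leaf placed on $a_1$ or $b_1$. We treat $a_1$, the other case being the same. Write $P(\alpha_1\exp(-z))-P(\alpha_1)=z\,q(z)$. The two sides of the relation differ by $q(0)$ times the sum
\[
\sum\pm\,\lambda\;\mathrm{Res}_{z=0}\,G
\]
over the states with $v$ placed on $a_1$, where $G$ is computed without the factor $P$.

Only the states in which the seam is created by the pairing contribute. Undoing this one pair leaves two planar trees, whose leaves are legs of $D$ and are placed on the letters of $A$ and of $B$. Conversely, fix two such trees. They give $N+1$ states, one for each $i$, obtained by pairing the leaves placed on $x_i$ and $y_0$.

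Since $A$ and $B$ have value $1$, the numbers $h_\varepsilon(0)$ for the edges of the two trees do not depend on $i$. The residue of the linking on the seam is $\langle\gamma_{x_i},\gamma_{y_0}\rangle$, for the bilinear form which makes $(e_k)$ and $(e'_k)$ dual bases. Up to a common factor, the $N+1$ states thus contribute
\[
\Big\langle\sum_{i=0}^N(-1)^i\det(\gamma_{x_0},\dots,\widehat{\gamma_{x_i}},\dots,\gamma_{x_N})\,\gamma_{x_i},\ \gamma_{y_0}\Big\rangle.
\]
This vanishes by Cramer's rule, because $\dim V_\zeta=N$.
\end{proof}

\subsection{On the map $\psi_n$}

\begin{proof}[Proof of Proposition \ref{prophigh}]
Let $\tau_A$ be the planar tree made of a path from $a_1$ to $a_{2r}$, with all the other leaves attached on one side so that the leaves read $A$. Define $\tau_B$ in the same way. All edges are labelled by $1$, and $\tau_A\sqcup\tau_B$ has degree $n$. Label the leaves $a_k$ and $b_k$ by the chosen basis vectors. Fix admissible linkings between $a_k$ and $a_{r+k}$, and between $b_k$ and $b_{r+k}$.

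For a nonempty subset $L$ of $\{0,\dots,d-1\}$, define a diagram $D_L$ as follows. For $j\in L$, join $x_j$ to $y_j$ by an edge labelled by $1$. If $j$ is the $k$--th element of $\{0,\dots,N\}\setminus L$, label $x_j$ by $e_k$ and $y_j$ by $e'_k$, with linking $g$. This is possible because $L$ is nonempty, so that $k\leq N$. All the other linkings are zero. Set
\[
D=\sum_{L\neq\emptyset}D_L.
\]

We first show that $\psi_n(D)=0$. Only one pairing contributes to $\psi_n(D_L)$. It gives a trivalent diagram $C_L$, in which the edge from $x_j$ to $y_j$ is labelled by $1$ if $j\in L$ and by $g$ otherwise. The diagram $C_\emptyset$ makes sense in $\A_n(\delta)\otimes\C$ as well. Apply Hol at all the vertices of $\tau_B$. This shows that $C_\emptyset$ is unchanged when the labels of the $d$ edges entering $\tau_B$ are multiplied by $t$, or equivalently by $t/\zeta$. Since $(t/\zeta)g=g+1$, we get
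\[
C_\emptyset=C_\emptyset+\sum_{L\neq\emptyset}C_L,
\]
as required.

We now compute $\Phi(D)$. If $L$ has at least two elements, $D_L$ contains a cycle and has no state. If $L=\{j\}$, then $D_L$ is a tree and the pairing of a state is empty. In a state with $\lambda\neq0$, every leaf is placed on a letter whose value is the eigenvalue of its label. In particular, the leaves $a_k$ and $b_k$ are placed on their own letters. The edge joining the two trees then defines a polar chord, which must be the seam.

Cutting this edge gives planar structures on $\tau_A$ and $\tau_B$ whose leaves read $A$ and $B$. In the first one, $a_{2r}$ is immediately followed by $a_1$, so all the other leaves lie on the same side of the path. It is therefore the original planar structure, and likewise for $\tau_B$. This forces $i=j=0$ and leaves a single state, with sign $+1$, $\lambda=1$ and $G=1$. Hence $\Phi(D)=1$, and $D$ is a nonzero element of the kernel of $\psi_n\otimes\C$.
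\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
The Blanchfield module of a connected sum is the orthogonal sum of the modules of the summands. For the first knot, apply Proposition \ref{prophigh} with $d=6$, $N=5$ and $r=4$. The five trefoils give the first assumption. The twist knots give the simple roots $p/(p-1)$. These are multiplicatively independent modulo roots of unity, since each of them involves a prime that does not occur in the previous ones. We obtain $4r+2N-2=24$.

For an arbitrary $\Q$SK--pair, choose an odd prime $q$ such that the primitive $2q$--th roots of unity are not roots of its Alexander polynomial. Take the connected sum with $2q-1$ copies of the torus knot of type $(2,q)$, whose Alexander polynomial is the $2q$--th cyclotomic polynomial. The first assumption then holds with $d=2q$ and $N=d-1$, and we may take $r=q+1$. The roots obtained so far generate a finitely generated group, whose rational elements involve only finitely many primes. Adding $2r$ twist knots as above, for distinct primes $p$ larger than all of these, gives the second assumption.
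\end{proof}

\end{document}
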